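\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Complete Coherent Reversal of Inhomogeneously Broadened Nuclear Spins in Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherent relaxation of inverted nuclear spins is studied for a ferromagnet coupled to a resonant circuit, in the case where the inhomogeneous linewidth greatly exceeds the radiation damping rate $\gamma$. The evolution equations retain the line shape, the ringing of the circuit, and the dynamic frequency shift $\chi$ produced by the electrons. For a line of bounded extent we prove that, when $\chi$ exceeds an explicit threshold, the whole line is reversed in a single burst. Apart from the contributions of the initial seed and of the transverse relaxation time $T_2$, the unreversed fraction is exponentially small in $\chi/\gamma$. The relaxation law is found for a general line shape. For symmetric lines with an integrable free induction signal the threshold is sharp: below it, a weakly tilted state stays inverted.
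\end{abstract}

\section*{I. INTRODUCTION}

An inverted spin system placed in the coil of a tuned circuit can be turned over by the field that it induces itself [1]. For this to happen, the spins have to keep a common phase. A spread of their precession frequencies ordinarily leaves the reversal incomplete, and suppresses it when the linewidth exceeds the radiation damping rate [2,3]. The difficulty is serious in ferromagnets, where the large hyperfine field varies from site to site.

Yukalov, Cottam, and Singh [4] showed that ordered electrons strongly enhance the coupling of nuclei to the circuit. They obtained a hyperbolic tangent law with a relaxation time $\tau_0\ll T_2$, the final polarization falling short of the initial one by the fraction $2\tau_0/T_2$. In their solution the inhomogeneous width serves to start the process but does not dephase it, so the line must be narrow compared with $1/\tau_0$. The later treatment [5] discards the dynamic frequency shift, which is due to the Suhl--Nakamura interaction [6], as small in comparison with the resonance frequency. This shift, however, need not be small in comparison with the linewidth.

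It is known that the shift reduces the inhomogeneous damping of small oscillations [7]. In atomic and solid-state ensembles the related effect is called self-rephasing or gap protection [8,9], and it has been connected with the dynamics of Anderson's pseudospins [10,11]. These works concern the survival of a prepared coherence. Cooperative emission from a broad line has also been obtained by an external sweep of the resonator frequency [12]. In the present paper we prove that a ferromagnet in a fixed circuit performs such a sweep by itself, all the way from the inverted state to equilibrium and with exponential accuracy. This removes the narrow-line restriction from the result of Ref.~[4].

\section*{II. THEORY}

We start, as in Ref.~[4], from the Hamiltonian ($\hbar=1$)
\[
\hat H=-\frac12\sum_{i\ne j}J_{ij}{\bf S}_i\cdot{\bf S}_j
-\sum_i{\bf B}\cdot(\mu_e{\bf S}_i+\mu_n{\bf I}_i)
+\sum_iA_i{\bf S}_i\cdot{\bf I}_i+\hat H_{dip}
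\tag{1}
\]
for electron spins ${\bf S}_i$ and nuclear spins ${\bf I}_i$, both of density $\rho$. The field is ${\bf B}=H_0{\bf e}_z+H{\bf e}_x$. Its feedback part is related to the magnetization $M_x$ by
\[
\dot H+2\gamma_3H+\omega^2\int_0^tH\,dt'=-4\pi\eta\dot M_x ,
\tag{2}
\]
with $\eta$ the filling factor. Let $m$ be the mean electron spin, $A$ the mean hyperfine constant, and $I$ the magnitude of the initial mean nuclear spin. The resonance frequencies are $\omega_E=\mu_eH_0$ and $\omega_N=Am-\mu_nH_0>0$.

A given nucleus precesses at $\omega_N-\varepsilon$. The offsets $\varepsilon$ have a probability density $\varphi$ on $[-W,W]$, continuous and positive in the interior. Angle brackets denote averaging with $\varphi$, and $\|g\|^2=\av{|g|^2}$. The inhomogeneity is taken to be microscopic, so that exchange keeps the electron magnetization uniform. We use the semiclassical decoupling, represent the remaining dipolar effects by $\Gamma=1/T_2$, neglect electron damping and spin--lattice relaxation, and assume
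\[
\omega_N,\ AI\ll\omega_E ,\qquad W,\ \kappa,\ |\Delta|,\ \chi,\ \gamma\ll\omega_N ,
\tag{3}
\]
where the last four rates are defined below.

The electrons then follow the transverse field, ${\bf S}_\perp=(m/\omega_E)(\mu_eH{\bf e}_x-A\av{{\bf I}_\perp})$. Consequently the nuclei couple to $H$ through the moment $\mu_*=\mu_n-Am\mu_e/\omega_E$, and the term $\dot H$ in Eq.~(2) acquires the factor $\ell=1+4\pi\eta\rho\mu_e^2m/\omega_E$. For the nuclei with offset $\varepsilon$ we write $I^-=Iue^{-i\omega_Nt}$ and $I^z=Is$, and we put $\mu_*H=i\gamma ae^{-i\omega_Nt}+{\rm c.c.}$ Keeping the resonant terms gives
\[
\begin{gathered}
\dot u=(i\varepsilon-\Gamma)u-ibs,\qquad \dot s={\rm Im}(b^*u),\qquad b=\chi U+i\gamma a,\\
\dot a=-(\kappa+i\Delta)a+\kappa U,\qquad U=\av{u},
\end{gathered}
\tag{4}
\]
in which
\[
\chi=\frac{A^2mI}{\omega_E},\qquad
\gamma=\frac{\pi\eta\rho\mu_*^2I\omega_N}{\gamma_3},\qquad
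\kappa=\frac{\gamma_3}{\ell},\qquad
\Delta=\frac{\omega}{\sqrt\ell}-\omega_N .
\tag{5}
\]
The physical approximations end here. What follows is proved for Eqs.~(4).

We identify complex numbers with transverse vectors and write $n=(u,s)$ and $e={\bf e}_z$, so that $\dot n=(b+\varepsilon e)\times n-\Gamma n_\perp$. The inverted state is $n=e$. Complete reversal means that the polarization $\sigma=\av{s}$ reaches $-1$. From Eqs.~(4),
\[
\dot\sigma=-\gamma\,{\rm Re}(a^*U),\qquad
\frac{d}{dt}\Big(\sigma+\frac{\gamma|a|^2}{2\kappa}\Big)=-\gamma|a|^2\le0 .
\tag{6}
\]

Our main assumption is
\[
\chi>\max(\chi_1,\chi_2),\qquad
\chi_1^{-1}=\av{\frac1{W+\varepsilon}},\qquad
\chi_2^{-1}=\av{\frac1{W-\varepsilon}},
\tag{7}
\]
a divergent average meaning a zero threshold. There are then unique frequencies $\nu_1<-W$ and $\nu_2>W$ with $\chi\av{|\varepsilon-\nu_j|^{-1}}=1$. They belong to the collective modes of the inverted and equilibrium states.

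The initial state has $|n(\varepsilon,0)|=1$ and contains a seed of size $\vartheta=\|n(0)-e\|$. For a fixed $K$ we require
\[
\frac{\Gamma}{\chi}\le\Big(\frac\gamma\chi\Big)^4,\qquad
0<\vartheta\le\Big(\frac\gamma\chi\Big)^2,\qquad
|a(0)|\le K\vartheta,\qquad
\chi\left|\av{\frac{u(0)}{\varepsilon-\nu_1}}\right|\ge\frac\vartheta K .
\tag{8}
\]
The last condition says that the seed overlaps the collective mode. A uniform tilt satisfies it with $K=2$.

We keep $\varphi,\chi,\kappa,\Delta,K$ fixed and take $\gamma$ small. The letters $c,C$ and the symbol $O$ refer to positive constants independent of $\gamma,\Gamma$, the seed, and time. Until Eq.~(26) the unit of frequency is $\chi$. We first construct the slow motion and then bound the fast deviations from it.

\medskip
\emph{Locked precession.} For $\gamma=\Gamma=0$, Eqs.~(4) have the solutions
\[
n=\frac{(P,\ \varepsilon-\nu)}{E},\qquad P=\sqrt R\,e^{i\nu t},\qquad
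E=\sqrt{R+(\varepsilon-\nu)^2},\qquad \chi\av{\frac1E}=1 .
\tag{9}
\]
The last relation is the gap equation of superconductivity theory [10]. For $\nu_1<\nu<\nu_2$ its left side exceeds one at $R=0$ and decreases to zero with $R$. It therefore defines $R=R_0(\nu)>0$, vanishing at $\nu_1$ and $\nu_2$. These two points lie outside the line, so $E\ge c$ throughout, and $R_0$ is analytic near $[\nu_1,\nu_2]$.

Put $\sigma_0(\nu)=\av{(\varepsilon-\nu)/E}$, and let a prime denote $d/d\nu$. Then
\[
R_0'=\frac{2\av{(\varepsilon-\nu)E^{-3}}}{\av{E^{-3}}},\qquad
\sigma_0'=-R_0\av{E^{-3}}-\frac{\av{(\varepsilon-\nu)E^{-3}}^2}{\av{E^{-3}}}<0 .
\tag{10}
\]
Thus both zeros of $R_0$ are simple, and $\sigma_0$ decreases from $1$ to $-1$ with a nonvanishing derivative.

\medskip
\emph{Slow motion.} For $\gamma>0$ and $\Gamma=0$ we seek a solution with $b=P$ of the form
\[
\begin{gathered}
\bar n=(Pw,\ \bar s),\qquad \bar a=Py,\qquad |P|^2=R(\nu),\\
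\dot\nu=\gamma kR,\qquad \dot P=(i\nu+\gamma kR'/2)P .
\end{gathered}
\tag{11}
\]
Here $w=q+ip$ and $\bar s$ depend on $\nu$ and $\varepsilon$, while $y$ and $k$ depend on $\nu$ only. With $D=k(R\,d/d\nu+R'/2)$ and $k=-{\rm Re}\,y/\av{\bar s'}$, substitution into Eqs.~(4) and the normalization $|\bar n|=1$ give
\[
\begin{gathered}
\bar s=(\varepsilon-\nu)q-\gamma Dp,\qquad p=\gamma k\bar s',\qquad
\bar s^2+R(p^2+q^2)=1,\\
\av{q}=1+\gamma\,{\rm Im}\,y,\qquad
(\kappa+i\Delta+i\nu)y=\kappa\av{w}-\gamma Dy ,
\end{gathered}
\tag{12}
\]
and one more equation, $(\varepsilon-\nu)p+\gamma Dq=0$. The latter follows from the first three, since $q\neq0$ and the derivative of the normalization reads $k\bar s\bar s'+pDp+qDq=0$.

Collect the unknowns in $X=(R,\bar s,q,p,{\rm Re}\,y,{\rm Im}\,y)$, regarding functions of $\varepsilon$ as elements of $C^1[-W,W]$. At $\gamma=0$ the solution $X_0$ is given by Eq.~(9), with $q=1/E$ and $p=0$. The linearization of Eqs.~(12) at this solution is invertible. Indeed, the first three equations determine $\delta p$, $\delta\bar s-(\varepsilon-\nu)\delta q$, and $2E\,\delta q+\delta R/E^2$. The fourth then determines $\delta R$, because $\av{E^{-3}}>0$, and the fifth determines $\delta y$.

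Every derivative in Eqs.~(12) carries a factor $\gamma$. By the implicit function theorem, these equations take the form $X=X_0+\gamma\mathcal G(\nu,X,X',\gamma)$. The map $\mathcal G$ is analytic, bounded, and Lipschitz for $\nu$ within a fixed complex distance $2d$ of $[\nu_1,\nu_2]$ and for $(X,X')$ in a fixed ball around $(X_0,X_0')$.

We iterate this equation on shrinking domains, which is Neishtadt's method as applied to slow manifolds [13]. Put $X_{j+1}=X_0+\gamma\mathcal G(\nu,X_j,X_j',\gamma)$ and shrink the domain by $L\gamma$ at each step. If $d_j$ is the supremum of $|X_{j+1}-X_j|$ on the $j$th domain, the Cauchy estimate gives
\[
d_0\le C\gamma,\qquad d_{j+1}\le C\gamma\Big(1+\frac1{L\gamma}\Big)d_j\le\frac{d_j}2
\]
for a large fixed $L$. The iterates stay in the ball, since $\sum_j d_j(1+1/L\gamma)\le C(\gamma+1/L)$.

We stop after $\lfloor d/L\gamma\rfloor$ steps. Near the real interval the resulting $X$ differs from $X_0$ by $O(\gamma)$, together with any fixed number of $\nu$ derivatives. It satisfies the normalization exactly, and all the other equations with an error $O(r)$, where
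\[
r=e^{-c/\gamma}.
\]
From now on $\bar n,\bar a,R,k$ refer to this approximate solution.

The points $z=P-\nu e$ with $|P|^2=R(\nu)$ form a smooth closed surface $\Sigma$. We put $\theta=|P|$. At the two poles $\theta=0$ and $\bar n=\pm e$. In the frame rotating about $e$ at the rate $\nu$, the velocity (11) is $v=\gamma k(R'P/2-Re)$. It points along the meridian away from the inverted state, and $c\gamma\theta\le|v|\le C\gamma\theta$.

Let $h=z+\varepsilon e$, $E=|h|$, and $N=\av{\bar n/E^2}$. For a unit vector $\xi$ tangent to $\Sigma$,
\[
\begin{gathered}
E\bar n=h+O(\gamma\theta),\qquad
E\,\partial_\xi\bar n=\xi-(\xi\cdot\bar n)\bar n+O(\gamma),\\
\av{1/E}=1+O(\gamma),\qquad N\cdot\xi=O(\gamma),\qquad |N|\ge c ,
\end{gathered}
\tag{13}
\]
with the errors bounded in $C^1[-W,W]$. To check this, set $\gamma=0$. Then $\bar n=h/E$, the surface is the level set $\av{1/E}=1$, and $N=-\nabla\av{1/E}$. The transverse part of $N$ vanishes only at the poles, where its longitudinal part does not. The corrections are $O(\gamma)$ with their derivatives, and $\bar n-h/E$ vanishes at the poles.

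\medskip
\emph{Fast deviations.} Now take an exact solution of Eqs.~(4), with $\Gamma$ restored. Write $n=\bar n(z)+\delta$ and $a=\bar a(z)+\delta a$, and put $\delta U=\av{\delta_\perp}$. As in the modulation theory of solitary waves [14], we choose $z\in\Sigma$ so that
\[
\Omega(\xi,\delta)\equiv\av{\delta\cdot(\bar n\times\partial_\xi\bar n)}=0
\quad\text{for all tangent }\xi .
\tag{14}
\]
By Eqs.~(13), the form $\Omega(\xi_1,\partial_{\xi_2}\bar n)=N\cdot(\xi_1\times\xi_2)+O(\gamma)$ is nondegenerate. Hence Eq.~(14) defines a differentiable $z(t)$ as long as $\|\delta\|$ is below a small constant.

In the rotating frame, write $\dot z=v+\zeta$. Then
\[
\begin{gathered}
\dot\delta=h\times\delta+(\delta U+i\gamma\,\delta a)\times n-\partial_\zeta\bar n+f,\qquad
\|f\|\le C(r+\Gamma)\theta+\Gamma\|\delta\|,\\
\delta\dot a=-(\kappa+i\Delta+i\nu)\delta a+\kappa\,\delta U+O(|\zeta|+r\theta).
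\end{gathered}
\tag{15}
\]
The loss of spin length, $\Lambda=\av{1-|n|^2}$, obeys $\dot\Lambda=2\Gamma\|u\|^2$ with $\Lambda(0)=0$. We have $-2\bar n\cdot\delta=|\delta|^2+1-|n|^2\geq0$. Also, Eq.~(14) with $\xi=e\times z$, for which $\partial_\xi\bar n=e\times\bar n$, gives $\av{\delta_z}=\av{\bar s\,\bar n\cdot\delta}$. Therefore
\[
|\av{\delta_z}|\le\av{|\bar n\cdot\delta|}=\tfrac12(\|\delta\|^2+\Lambda).
\tag{16}
\]

Introduce the weak norm $|\delta|_*=\sup|\av{\psi\cdot\delta}|$, taken over the unit ball of $\psi$ in $C^1[-W,W]$, and put $Q=\gamma|\delta|_*+\|\delta\|^2+\Lambda$. For $g=\delta-\delta U/E$, Eqs.~(13) and (16) yield
\[
\begin{aligned}
\av{(\bar n\times\xi)\cdot(\bar n\times g)}
&=\xi_z\av{\delta_z}-\av{(\bar n\cdot\xi)(\bar n\cdot\delta)}\\
&\quad+(P\cdot\delta U)(N\cdot\xi)+O(\gamma|\delta|_*)=O(Q).
\end{aligned}
\tag{17}
\]
Up to $O(\gamma|\delta|_*)$, the left side equals both $\Omega(\xi,h\times\delta+\delta U\times\bar n)$ and $\av{Eg\cdot\partial_\xi\bar n}$.

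Differentiating Eq.~(14) gives $\Omega(\xi,\dot\delta)=O((\gamma+|\zeta|)|\delta|_*)$. Inserting Eqs.~(15) and (17), and using the nondegeneracy of $\Omega$, we find
\[
|\zeta|\le C(Q+\gamma|\delta a|+\|f\|).
\tag{18}
\]

The size of $\delta$ is controlled by the energy $V=\av{E|\delta|^2}-|\delta U|^2$, which equals $\av{E|g|^2}+O(\gamma\|\delta\|^2)$. To see this, substitute $\delta=g+\delta U/E$ into Eq.~(14). It follows that $\xi\cdot(\delta U\times N)=O(\|g\|+Q)$ for tangent $\xi$, and the vector $\delta U\times N$ is itself tangent up to $O(\gamma|\delta U|)$. Moreover, by Eq.~(16),
\[
\delta U\cdot N=\av{\bar n\cdot(\delta-g)/E}=O(\|g\|+Q).
\]
Hence $|\delta U|\le C(\|g\|+Q)$, and so $\|\delta\|\le C(\|g\|+\Lambda)$. For a large fixed $C_0$ this means that
\[
Y^2\equiv V+C_0\Lambda^2\quad\text{satisfies}\quad
cY^2\le\|\delta\|^2+\Lambda^2\le CY^2 .
\tag{19}
\]
From Eqs.~(15) we obtain the identity
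\[
\tfrac12\dot V=\tfrac12\av{\dot E|\delta|^2}
+\delta U\cdot\av{(E\bar n-h)\times\delta}
+\av{Eg\cdot\big[(i\gamma\,\delta a)\times n-\partial_\zeta\bar n+f\big]} .
\tag{20}
\]
Since $|\dot E|\le C\gamma\theta+|\zeta|$, it implies
\[
\dot Y\le C\big[\gamma\theta Y+\gamma|\delta a|+|\zeta|+\|f\|+\Gamma(\theta^2+Y^2)\big].
\]
Derivatives of norms and maxima are understood as upper right derivatives.

For the circuit, Eqs.~(15) and (18) give $d|\delta a|/dt\le-\kappa|\delta a|+C(Y+\gamma|\delta a|+F)$, where $F=(r+\Gamma)\theta+\Lambda$. With a small fixed $c_0$, the right side is at most $CF$ whenever $Y\le c_0|\delta a|$. Define
\[
Z=\max(Y,\ c_0|\delta a|),\qquad J=|\delta|_*+|\delta a|\le CZ .
\]
As long as $Z\le\gamma^{3/2}$, the preceding estimates combine into
\[
\dot Z\le C\gamma\big[J+(\theta+\sqrt\gamma)Z\big]+CF,\qquad
|\zeta|\le C\gamma(J+\sqrt\gamma\,Z)+CF .
\tag{21}
\]

\medskip
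\emph{Motion near the poles.} The bound $J\le CZ$ would allow the deviations to outgrow the collective mode during the long delay. We now show that near the poles $J$ is much smaller on average.

Near the inverted state, Eqs.~(15) and (21) give, in the norm $\|\cdot\|$,
\[
\dot\delta_\perp=i\mathcal H\delta_\perp+O\big((\theta+\gamma)Z+F\big),\qquad
\mathcal H\psi=(\varepsilon-\nu_1)\psi-\av{\psi}.
\]
The operator $\mathcal H$ is bounded and self-adjoint. An eigenfunction must be proportional to $1/(\varepsilon-\nu)$, with $\nu$ real and $\av{1/(\varepsilon-\nu)}=1$. Square integrability excludes $|\nu|<W$, the sign excludes $\nu\ge W$, and monotonicity leaves only $\nu=\nu_1$.

By Eq.~(14), the component of $\delta_\perp$ along this single eigenfunction is $O((\theta+\gamma)Z)$. By Eq.~(16), $\av{|\delta_z|}\le C[(\theta+\gamma)Z+F]$. The same statements hold at the other pole, with $\mathcal H\psi=(\varepsilon-\nu_2)\psi+\av{\psi}$.

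We use the RAGE theorem [15] in the following form. For fixed $\psi$, the average of $|\av{\psi^*e^{i\mathcal Ht}g}|$ over $0\le t\le T$ tends to zero as $T\to\infty$, uniformly over unit vectors $g$ orthogonal to all eigenfunctions. The unit ball of $C^1$ is precompact in the norm $\|\cdot\|$, so the same is true of $|e^{i\mathcal Ht}g|_*$.

Consider a time interval of length $T\ge1$ spent in a polar cap $\theta\le\theta_*$, and let $Z_T,F_T$ be the maxima of $Z,F$ on it. Variation of constants in Eqs.~(15) gives
\[
\begin{gathered}
\int|\delta|_*dt\le o(T)Z_T+CT^2\big[(\theta_*+\gamma)Z_T+F_T\big],\\
\int|\delta a|\,dt\le CZ_T+C\int(|\delta|_*+\gamma Z+F)\,dt .
\end{gathered}
\]
Given $\lambda>0$, we choose first $T$ large, then $\theta_*\le\lambda$ small, and finally $\gamma$ small. Then
\[
\int J\,dt\le\lambda TZ_T+CT^2F_T .
\tag{22}
\]

\medskip
\emph{The whole passage.} Fix $0<\alpha<1$ and put $\beta=\alpha/10$. At $t=0$ we have $\theta,Z=O(\vartheta)$, and Eq.~(14) gives
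\[
\av{u/(\varepsilon-\nu_1)}=P\av{(\varepsilon-\nu_1)^{-2}}+O(\gamma\vartheta).
\]
By conditions (8), $\theta(0)\ge c\vartheta$, so that $Z(0)\le K_1\theta(0)$ with a constant $K_1\geq1$. We follow the solution as long as
\[
Z<5K_1\theta,\qquad Z<\gamma^{3/2},\qquad F<\lambda\gamma\theta .
\tag{23}
\]
These inequalities hold initially.

On an interval of length $T$ inside a cap, $\theta$ changes by a factor $1+O(\gamma T)$, and $Z_T\le(1+C\gamma T)Z(t)+CTF_T$. Equations (21)--(23) then imply
\[
Z(t+T)\le e^{C_1\lambda\gamma T}Z(t)+CTF_T,\qquad
\int_t^{t+T}\frac{|\zeta|}\theta\,dt'\le C_1\lambda\gamma T ,
\tag{24}
\]
with $C_1$ independent of $\lambda$ and $T$.

Also, $\dot\theta=\gamma kR'\theta/2+O(|\zeta|)$. At $\gamma=0$ we have ${\rm Re}\,y=\kappa^2/[\kappa^2+(\Delta+\nu)^2]$, so $k>0$. By Eqs.~(10), there is a fixed $c_1>0$ such that $kR'/2\ge2c_1$ in the first cap and $kR'/2\le-2c_1$ in the second. Choose $\lambda$ so small that $C_1\lambda\le\beta c_1$. On each interval, $\theta$ then grows in the first cap, or decays in the second, by at least the factor $e^{c_1\gamma T}$. The amplification factor of $Z$ is at most $e^{\beta c_1\gamma T}$.

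For $\theta\ge\theta_*/2$ we have $|\zeta|\le C(\gamma^{5/2}+\lambda\gamma\theta)$, which is below $|v|/2$ if $\lambda$ and $\gamma$ are small enough. We now fix $\lambda,T,\theta_*$ and allow the constants to depend on them. The point $z$ crosses the belt between the caps once, in a time $O(1/\gamma)$. During this time Eqs.~(21) amplify $Z$ by only a bounded factor.

Let $\hat\theta$ be the largest value of $\theta$ reached so far. The behavior just established gives $\int_0^t\theta^2dt'\le C\hat\theta^2/\gamma$. Since $\|u\|\le C\theta$, it follows that
\[
\Lambda\le C\Gamma\hat\theta^2/\gamma,\qquad F\le C\gamma x\hat\theta,\qquad
x\equiv(r+\Gamma)/\gamma^2\le2\gamma^2 .
\]
Put $\vartheta_1=\vartheta^{1-\beta}+x$. Summing the geometric series generated by Eqs.~(24), we get
\[
\begin{aligned}
&\theta\ge\tfrac12\theta(0)e^{c_1\gamma t},\quad
Z\le2Z(0)e^{\beta c_1\gamma t}+Cx\theta\le C\vartheta_1
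&&\text{in the first cap},\\
&Z\le C\vartheta_1\theta^{-\beta},\quad F\le C\gamma\vartheta_1
&&\text{afterwards}.
\end{aligned}
\tag{25}
\]

In the first cap these bounds give $Z/\theta\le4K_1+Cx$ and $F/\gamma\theta\le Cx$. Afterwards, while $\theta\ge\vartheta_1^{1-\beta}$, they give $Z/\theta\le C\vartheta_1^{\beta^2}$ and $F/\gamma\theta\le C\vartheta_1^\beta$. In both stages $Z\le C\vartheta_1^{1-\beta}\le C\gamma^{2(1-\beta)^2}$, and the last exponent exceeds $3/2$.

Hence, for small $\gamma$, none of the inequalities (23) can fail before the time $t_1$ at which $\theta$ falls to $\vartheta_1^{1-\beta}$ in the second cap. The exponential growth and decay of $\theta$ give $t_1\le C\gamma^{-1}\ln(1/\vartheta)$.

At $t_1$ we have $1+\bar s=O(\theta^2)$ and $|a|,\|\delta\|=O(\theta)$. By Eq.~(16),
\[
1+\sigma+\frac{\gamma|a|^2}{2\kappa}\le C\Big(\vartheta_1^{2-2\beta}+\frac\Gamma\gamma\Big).
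\]
According to Eqs.~(6), the left side never increases. Finally, $2(1-\beta)^2\ge2-\alpha$, and $\Gamma\le\gamma^4$ implies $(\Gamma/\gamma^2)^{2-2\beta}\le\Gamma/\gamma$. Restoring the units, we arrive at the main result.

\emph{Under conditions (7) and (8), for every $0<\alpha<1$ there are positive constants $c,C,\gamma_0$, depending only on $\varphi,\chi,\kappa,\Delta,K,\alpha$, such that for $0<\gamma<\gamma_0$}
\[
0\le1+\sigma(t)\le C\Big(e^{-c\chi/\gamma}+\vartheta^{2-\alpha}+\frac1{\gamma T_2}\Big)
\qquad\text{for all }t\ge\frac C\gamma\ln\frac1\vartheta .
\tag{26}
\]
\emph{Moreover, uniformly in $t\geq0$, the polarization obeys}
\[
\frac{d\sigma}{dt}=-\gamma\left[\frac{R_0(\nu)}{\chi^2}\,
\frac{\kappa^2}{\kappa^2+(\Delta+\nu)^2}+O\Big(\frac\gamma\chi\Big)\right],
\qquad \sigma_0(\nu)=\sigma .
\tag{27}
\]

For $t\le t_1$, Eq.~(27) follows by inserting $X=X_0+O(\gamma)$ and $Z<\gamma^{3/2}$ into the first of Eqs.~(6), since $\sigma_0$ has a Lipschitz inverse. For $t\ge t_1$ we have $|U|^2\le1-\sigma^2=O(\gamma^2)$ and $a$ is bounded, so both sides are $O(\gamma^2)$.

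\medskip
\emph{Sharpness of the threshold.} Suppose now that $0\le\chi<\chi_1$ and that the free induction signal $G(t)=\av{e^{i\varepsilon t}}$ is absolutely integrable. Take a uniform initial tilt of size $\vartheta$ and $a(0)=0$. Let $\|\cdot\|_1$ be the $L^1$ norm on $[0,t]$, and put $B=\|b\|_1$. Equations (4) give $\|a\|_1\le\|U\|_1$, whence $B\le(\chi+\gamma)\|U\|_1$.

For given $b(t)$, the spin equations define $u$ and $s$ for all real $\varepsilon$. If $\psi(\varepsilon)$ is the Fourier transform of a finite measure, let $\|\psi\|_F$ be the total variation of that measure. This norm is unchanged by conjugation and by multiplication by $e^{i\varepsilon t}$. The integral form of Eqs.~(4) therefore gives
\[
\|u\|_F\le\vartheta+\int_0^t|b|\,\|s\|_F\,dt',\qquad
\|1-s\|_F\le\frac{\vartheta^2}2+\int_0^t|b|\,\|u\|_F\,dt' .
\]
Thus $\|1-s\|_F\le C(\vartheta+B)^2$ while $B\le1$. In addition,
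\[
\int_{-\infty}^{\infty}\big|\av{e^{i\varepsilon t}\psi}\big|\,dt\le\|\psi\|_F\int_{-\infty}^{\infty}|G|\,dt .
\]
Averaging the integral equation for $u$ over the line, we obtain
\[
\|U+i\chi\,G*U\|_1\le C\big[\vartheta+B(\vartheta+B)^2\big]+o(1)\|U\|_1 ,
\]
where the star denotes convolution in time, and $o(1)\to0$ as $\gamma,\Gamma\to0$.

By the Paley--Wiener theorem [16], the operator on the left has a bounded causal inverse on $L^1(0,\infty)$ if its symbol $1-\chi\av{1/(\varepsilon-\nu)}$ has no zero for ${\rm Im}\,\nu\le0$. For $\chi=0$ this is obvious. For $\chi>0$, the symbol has a nonzero imaginary part when ${\rm Im}\,\nu<0$, and also on $(-W,W)$, where that part has modulus $\pi\chi\varphi(\nu)$. For $\nu\le-W$ the symbol is at least $1-\chi/\chi_1$, and for $\nu\ge W$ it is at least one.

Therefore $B\le C[\vartheta+B(\vartheta+B)^2]$, and by continuity $B\le C\vartheta$ at all times. \emph{Thus, for $\chi<\chi_1$ and sufficiently small $\gamma,\Gamma,\vartheta$,}
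\[
1-\sigma(t)\le C\vartheta^2\qquad\text{for all }t\ge0 .
\tag{28}
\]
For a symmetric line $\chi_1=\chi_2$, and this value separates the absence of reversal from complete reversal.

\section*{III. CONCLUSION}

The thresholds are easily evaluated. A semicircular line has $\chi_1=\chi_2=W/2$, and a parabolic line has $\chi_1=\chi_2=2W/3$. Both have integrable $G$, so both thresholds are sharp.

For a rectangular line the threshold is zero. The gap equation becomes $E(W)+E(-W)=2W\coth(W/\chi)$, which gives $\nu=-\sigma W\coth(W/\chi)$ and $R_0=W^2(1-\sigma^2)/\sinh^2(W/\chi)$. When $\kappa\gg|\Delta|+\nu_2$, the leading term of Eq.~(27) integrates to
\[
\sigma=-\tanh\frac{t-t_0}{\tau_0},\qquad
\tau_0=\frac1\gamma\left[\frac{\sinh(W/\chi)}{W/\chi}\right]^2 .
\tag{29}
\]
The law of Ref.~[4] thus survives for $W\tau_0\gg1$. At $W=\chi$ the broadening lengthens $\tau_0$ by only $38\%$. The last term in Eq.~(26) has the same order as the loss $2\tau_0/T_2$ of the narrow-line theory. At $\chi=0$, by contrast, a broad line covered by Eq.~(28) does not reverse at all.

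The origin of the exponential accuracy is seen in a solvable limit. For a narrow line, a wide resonator, and $\Gamma=0$, Eqs.~(4) give $b=(\chi+i\gamma)({\rm sech}\,\gamma t)^{1-i\chi/\gamma}$. This is the chirped pulse used for adiabatic inversion in magnetic resonance [17], generated here by the sample itself. By the Demkov--Kunike formula [18], it leaves a single detuned nucleus with
\[
1+s(\infty)=\frac{2\,[\cosh(\pi\varepsilon/\gamma)-1]}
{\cosh(\pi\varepsilon/\gamma)+\cosh(\pi\chi/\gamma)} .
\tag{30}
\]
At $\varepsilon=\gamma$ this equals $1.7$ for $\chi=0$ and $6\times10^{-6}$ for $\chi=5\gamma$. Equation (30) ignores the reaction of the detuned nuclei on the field, which Eq.~(26) includes.

For orders of magnitude, take $\omega_N\approx3\times10^9$ s$^{-1}$, as for manganese nuclei in ferrites, with $\omega_E\approx10^{11}$ s$^{-1}$ and $I\approx m$. Then $\chi\approx10^8$ s$^{-1}$, and condition (7) admits lines with $W\sim10^8$ s$^{-1}$. The ratio $\gamma/\chi\approx(\ell-1)\omega_N/4\gamma_3$ is set by the circuit. The values $\gamma_3\approx10^8$ s$^{-1}$ and $\ell-1\approx0.03$ give $1/\gamma\approx5\times10^{-8}$ s. With $T_2\approx10^{-4}$ s, we then have $1/\gamma T_2\approx5\times10^{-4}$.

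These figures are only indicative, since the constants $c,C,\gamma_0$ have not been computed. The proofs do not cover lines with unbounded wings, inhomogeneity on scales beyond the Suhl--Nakamura range, or the range $\chi_1\le\chi\le\max(\chi_1,\chi_2)$. Within these limits, fast repolarization of a ferromagnetic target needs neither a narrow line nor a shaped external pulse. The onset of the burst as $\chi$ is varied, through the external field or the initial polarization, also provides a measure of the microscopic spread of hyperfine fields.

\end{document}
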